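\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\A{\mathcal{A}}\def\F{\mathcal{F}}\def\D{\mathcal{D}}\def\G{\mathcal{G}}
\def\cL{\mathcal{L}}\def\M{\mathcal{M}}
\def\pa{\partial}\def\ot{\otimes}\def\lan{\langle}\def\ran{\rangle}
\def\hW{\hat{W}}\def\hw{\hat{w}}\def\htt{\hat{t}}\def\hxi{\hat{\xi}}
\def\Tr{\mathop{\rm Tr}}\def\Ran{\mathop{\rm Ran}}\def\Gr{{\rm Gr}}
\def\head#1{\vspace{4mm}\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\Large\bf The solution space of the noncommutative KP hierarchy\\ \bigskip
at finite noncommutativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, for arbitrary real deformation parameters, the bounded operator
solutions of the noncommutative KP hierarchy embed in the Segal--Wilson
Grassmannian. Unlike the space of formal solutions, the image depends on the
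parameters. We compute it exactly for Wronskian solitons of order one.
For every order, we prove that three waves can resonate only if the
symplectic area of their triangle is less than $3\pi$. The constant is sharp,
and under strong noncommutativity only non-resonant multi-solitons remain.
\end{abstract}

\section{Noncommutative KP hierarchy at finite $\theta$}

Soliton equations on noncommutative (NC) space-times are usually solved by
formal series. Sakakibara \cite{sak} used the Birkhoff decomposition to
identify the solution spaces of the NC and the commutative KP hierarchy, the
solutions being power series in the deformation parameters $\theta_{nm}$.
Dimakis and M\"uller-Hoissen \cite{dim} extended this to larger hierarchies.
Multi-solitons have been written as series \cite{dim,pan,sak} and as
quasideterminants \cite{egr,ham}, and the fusion of two solitons as a
$q$-binomial series \cite{mar}. The inverses in these formulas are assumed to
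exist or are understood formally. In this letter the $\theta_{nm}$ are real
numbers of any size, and solutions are bounded operators. We prove that each
solution still comes from a unique point of the commutative Grassmannian, and
we characterize the points which occur (Theorem 1). We make the criterion
explicit for solitons of order one (Theorem 2). We then show, for all orders,
that large $\theta$ forbids resonance (Theorem 3), so that even the dimension
of the solution space changes.

Let $\theta$ be a real antisymmetric $d\times d$ matrix, not necessarily
invertible, with $d\ge2$ finite. On $\F=L^2(\R^d)$ we put
\[
\htt_n=t_n+\frac i2\sum_m\theta_{nm}\frac{\pa}{\pa t_m},\qquad
V(u)=e^{ip\cdot t-q\cdot\nabla}\quad (u=(q,p)\in\R^{2d}).
\]
Then $[\htt_n,\htt_m]=i\theta_{nm}$ and $V(u)^*\htt\,V(u)=\htt+v(u)$, where
$v(u)=q-\frac12\theta p$. Let $\A_\theta$ be the algebra of bounded operators
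$a$ such that $V(u)^*aV(u)$ is a norm-smooth function $a(v)$ of $v=v(u)$
alone. We put $\pa_na=\pa a(v)/\pa v_n|_{v=0}$. By \cite{mel}, $\A_\theta$ is
the Moyal algebra of functions which are bounded together with all their
derivatives. For invertible $\theta$ we have
$\pa_n=-i\sum_m\theta^{-1}_{nm}[\htt_m,\cdot]$, as in \cite{sak}.

We consider pseudo differential operators over $\A_\theta$ in a symbol $\pa$
with $[\pa,a]=\pa_1a$. The subring of differential operators is denoted by
$\D$, and $X=X_++X_-$ with $X_+\in\D$ and $X_-$ of negative order. The NC KP
hierarchy for $\hW=1+\sum_{n\ge1}\hw_n\pa^{-n}$ is
\begin{equation}\label{sw}
\pa_n\hW=-(\hW\pa^n\hW^{-1})_-\hW\qquad(1\le n\le d).
\end{equation}
The affine coordinates $Z_{ml}\in\A_\theta$ of $\hW$ are defined, as in the
commutative theory \cite{sat,tak}, by
\begin{equation}\label{aff}
\hW_m:=(\pa^m\hW^{-1})_+\hW=\pa^m-\sum_{l<0}Z_{ml}\pa^l\qquad(m\ge0).
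\end{equation}

Let $H$ be the $L^2$ space of the circle $|z|=R$. We write its elements as
$y=\sum_ly_lz^{-l-1}$. The modes $l<0$ span $H_+$, the modes $l\ge0$ span
$H_-$, and $\pi_\pm$ are the projections. We call $\hW$ {\it $R$-bounded} if
$Z=(Z_{ml})$ is a bounded operator $H_+\ot\F\to H_-\ot\F$. This implies
$\|Z_{ml}\|\le CR^{m-l}$, which in turn implies boundedness for every larger
radius. For the solitons of section 3 the condition will be automatic.
The Segal--Wilson Grassmannian $\Gr$ \cite{seg} consists of the closed
subspaces $A\subset H$ such that $\pi_+:A\to H_+$ is Fredholm of index zero
and $\pi_-|_A$ is compact.

We also fix a domain for exponentials. Let $\Omega=\pi^{-d/4}e^{-|t|^2/2}$ and
$\Omega_u=V(u)\Omega$, and let $\G$ be the linear span of the $\Omega_u$. For
$k\in\C^d$ the operators $e^{k\cdot\htt}$ preserve $\G$, and
\begin{equation}\label{bch}
e^{k\cdot\htt}e^{k'\cdot\htt}=e^{\frac i2k\cdot\theta k'}e^{(k+k')\cdot\htt},
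\qquad e^{k\cdot\htt}V(u)=e^{v(u)\cdot k}V(u)e^{k\cdot\htt}.
\end{equation}
Inner products are linear in the second argument.

\section{The space of bounded solutions}

We first rewrite (\ref{sw}) as a property of the graph of $Z$. Put
$Y=1+Z:H_+\ot\F\to H\ot\F$. Equations (\ref{sw}) say that $\D\hW$ is stable
under the maps $\nabla_nX=\pa_nX+X\pa^n$. An operator $X=\sum x_l\pa^l$ lies in
$\D\hW$ if and only if $X=\sum_{m\ge0}x_m\hW_m$, that is, if and only if the
row $x=(x_l)$ satisfies $xY=0$. The $\hW_m$ are the non-zero rows of
$1-Y\pi_+$, and right multiplication by $\pa$ corresponds to the operator $z$.
Hence (\ref{sw}) implies
\begin{equation}\label{ric}
\pa_nY=(1-Y\pi_+)z^nY .
\end{equation}
Conversely, let $Z$ solve (\ref{ric}) and define $\hW_m$ by the right side of
(\ref{aff}). The left $\A_\theta$-span of the $\hW_m$ is stable under all
$\nabla_n$. Since $\nabla_1$ is left multiplication by $\pa$, the span contains
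$\D\hW_0$. It equals $\D\hW_0$, because $X\mapsto X_+$ maps both bijectively
onto $\D$. So $\hW_0$ solves (\ref{sw}) and has affine coordinates $Z$.

Put $k=k(z)=(z,\dots,z^d)$ and $\rho(u)=e^{v(u)\cdot k}V(u)$. We call a closed
subspace of $H\ot\F$ {\it invariant} if all $\rho(u)$ preserve it. Suppose that
a bounded $Y$ solves (\ref{ric}). Integrating the entries of (\ref{ric}) shows
that $Y(v)$ is Lipschitz, and then $C^1$, in norm. The function
$U(s)=e^{-sv\cdot k}Y(sv)$ satisfies the linear equation
$U'=-U\,\pi_+(v\cdot k)Y(sv)$, so its range is constant. Therefore
$\Ran Y(v)=e^{v\cdot k}\Ran Y$, which means that $\Ran Y$ is invariant.

Conversely, let $\cL$ be invariant and let $\pi_+:\cL\to H_+\ot\F$ be
bijective, with inverse $Y$. Then $V(u)^*YV(u)$ is the right inverse of $\pi_+$
with range $e^{v\cdot k}\cL$, where $v=v(u)$. It is thus equal to
$e^{v\cdot k}Y(\pi_+e^{v\cdot k}Y)^{-1}$. This is a smooth function of $v$, and
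its derivative at $v=0$ is (\ref{ric}). So the $R$-bounded solutions correspond
bijectively to the invariant graphs.

We next classify all invariant subspaces, by adapting von Neumann's proof of
the uniqueness of the Schr\"odinger representation \cite{neu2} to the
non-unitary $\rho$. For later use we also allow $H=\C^M$, with $k$ any function
$\{1,\dots,M\}\to\C^d$. Define bounded maps $S_u:H\to H\ot\F$ and
$T_u:H\ot\F\to H$, pointwise in the spectral variable, by
\[
S_uh=h\,e^{k\cdot\htt}\Omega_u,\qquad
T_uy=\lan e^{-\bar k\cdot\htt}\Omega_u,y\ran_\F .
\]
They satisfy $T_uS_w=\lan\Omega_u,\Omega_w\ran$ and $S_u=\rho(u)S_0$. For a
closed subspace $A\subset H$, let $\cL_A$ be the closed span of all $S_uA$. It
is the closure of $e^{k\cdot\htt}(A\ot\G)$, and it is invariant.

\head{Lemma 1} {\it Every invariant subspace is $\cL_A$ for a unique closed
$A\subset H$. The correspondence preserves inclusions in both directions, and
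\begin{equation}\label{weak}
\cL_A=\{y:\ T_uy\in A\ \mbox{for all }u\}.
\end{equation}
Equivalently, $\cL_A^\perp$ is the space $\cL_{A^\perp}$ built from $-\bar k$
in place of $k$.}

\vspace{2mm}\noindent{\it Proof.}
Define the symplectic form $\omega$ by $V(u)V(w)V(u)^*=e^{i\omega(u,w)}V(w)$,
and let $g(w)=(2\pi)^{-d}e^{-|w|^2/4}$. Von Neumann's formula is
$|\Omega\ran\lan\Omega|=\int g(w)V(w)dw$. Taking matrix elements in $\G$ and
using (\ref{bch}), we obtain
\begin{equation}\label{vn}
\Pi_u:=S_uT_u=\int g(w)e^{i\omega(u,w)}\rho(w)\,dw .
\end{equation}
The integral converges because $\|\rho(w)\|\le e^{C|w|}$.

Clearly $T_u\cL_A=A$, which gives uniqueness and the statement on inclusions.
Let $y$ belong to the right side of (\ref{weak}), and let $\eta\perp\cL_A$. Then
$\lan\eta,\Pi_uy\ran=0$ for all $u$. By (\ref{vn}), the continuous integrable
function $g(w)\lan\eta,\rho(w)y\ran$ has zero Fourier transform. Its value at
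$w=0$ gives $\lan\eta,y\ran=0$, and (\ref{weak}) follows.

If $\cL$ is invariant, then $A=\{h:S_uh\in\cL\}$ is closed and independent of
$u$, and $\cL_A\subset\cL$. By (\ref{vn}) we have $\Pi_u\cL\subset\cL$, that
is, $T_u\cL\subset A$. Hence $\cL=\cL_A$. \hfill$\Box$
\vspace{3mm}

It remains to locate $A$ in $\Gr$. Let $\Ran Y=\cL_A$, and assume that $\hW$ is
$R'$-bounded for some $R'<R$. In the orthonormal Fourier basis of $H$, the
entries of $Z$ then have summable norms. Let $\Pi_u^s$ be $\Pi_u$ with $k$
replaced by $sk$, $0\le s\le1$. It is multiplication by an entire function of
$z$ with values in the trace class of $\F$, and it is smooth in $(s,u)$.
Moreover $\Pi^s_u=V(u)\Pi^s_0V(u)^*$. Expanding in powers of $z$ and using
Cauchy's estimates on $|z|=2R$, we see that $\Pi_u^sZ$ is of trace class. It is
smooth in $(s,u)$ and uniformly bounded in the trace norm.

Put $\Psi_u=T_u\pi_+S_u:A\to H_+$. For $h\in A$ we have $S_uh=Y\pi_+S_uh$, so
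\[
h=T_uS_uh=\Psi_uh+T_u\Pi_uZ\pi_+S_uh .
\]
Thus $\pi_-|_A$ and $\pi_+|_A-\Psi_u$ are of trace class. On $H_+\ot\F$ consider
the idempotents $e_1=\pi_+\Pi_uY$ and $e_0=\Pi_u|_{H_+\ot\F}$. Their ranges are
$\pi_+S_uA\simeq A$ and $S_uH_+\simeq H_+$. Under these identifications the map
$e_0:\Ran e_1\to\Ran e_0$ is $\Psi_u$. The difference $e_1-e_0=\pi_+\Pi_uZ$ is
of trace class, so this map is Fredholm with parametrix $e_1$. The trace
formula for the index (cf.\ \cite{avr}) gives, for every $u$,
\[
{\rm ind}\,\pi_+|_A=\Tr\big(e_1(e_1-e_0)+(e_1-e_0)e_0\big)=\Tr(\pi_+\Pi_uZ).
\]
Each $\htt_n$ generates a one-parameter group of operators $V$. Hence
$[\htt_n,|\Omega_u\ran\lan\Omega_u|]=\delta_n|\Omega_u\ran\lan\Omega_u|$, where
$\delta_n$ is a constant complex vector field in $u$. It follows that
$\pa\Pi^s_u/\pa s=\sum_nz^n\delta_n\Pi_u^s$. Since $\pi_+\Pi^0_uZ=0$,
\[
{\rm ind}\,\pi_+|_A=\sum_n\delta_n\int_0^1\Tr(\pi_+z^n\Pi_u^sZ)\,ds .
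\]
The left side is constant, and the right side is the divergence of a bounded
vector field on $\R^{2d}$. Averaging over large balls shows that both vanish.
We have proved the following.

\head{Theorem 1} {\it For every real $\theta$, the relation $\Ran Y=\cL_A$ is a
bijection between the $R$-bounded solutions of (\ref{sw}) and the closed
subspaces $A\subset H$ for which $\pi_+:\cL_A\to H_+\ot\F$ is bijective. If the
solution is $R'$-bounded for some $R'<R$, then $A\in\Gr$.}

\head{Remark 1} The subspace $A$ plays the role of the initial value in
\cite{sak}, and the bijectivity of $\pi_+$ is the geometric form of the Birkhoff
decomposition. For formal series the decomposition always exists. For operators
it is a condition on the pair $(\theta,A)$, which we study next.

\section{Soliton solutions}

In this section we restrict Theorem 1 to Wronskian solitons. We solve the
resulting problem for order one, and we deduce an obstruction for all orders.

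\subsection{Reduction to a finite Grassmannian}

Fix distinct real numbers $\kappa_1,\dots,\kappa_M$ with $M\le d+1$, and let
$0<N<M$ and $Q(z)=\prod_j(z-\kappa_j)$. The vectors $k_j=k(\kappa_j)\in\R^d$ are
affinely independent. We put $\hxi_j=k_j\cdot\htt$ and
\[
\Theta_{jl}=k_j\cdot\theta k_l,\qquad
\hbar_{jlm}=\Theta_{jl}+\Theta_{lm}+\Theta_{mj}.
\]
Thus $[\hxi_j,\hxi_l]=i\Theta_{jl}$, and $\hbar_{jlm}/2$ is the symplectic area
of the triangle with vertices $k_j,k_l,k_m$.

A solution of (\ref{sw}) is called a {\it soliton of order $N$} if
$D=\hW\pa^N\in\D$ and $Q(\pa)\in\D D$. For $\theta=0$ these are the bounded
solutions given by Wronskians of $N$ linear combinations of the $e^{\xi_j}$.
They include all regular line solitons \cite{kod}.

Such a solution is $R$-bounded for every $R>\max|\kappa_j|$. Indeed $Z_{ml}=0$
for $l<-N$, and $\sum_lZ_{ml}\pa^{l+N}$ is the remainder of $\pa^{m+N}$ modulo
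$\D D$. We may first reduce modulo $Q(\pa)$, which gives a polynomial of degree
less than $M$ with coefficients $O(\max|\kappa_j|^m)$.

Now take any $R$-bounded solution, with graph $\cL_{A'}$. The condition $D\in\D$
means that $z^NH_+\ot\F\subset\cL_{A'}$. The condition $Q(\pa)\in\D D$ means that
$\pa^{m-N}Q(\pa)\in\D\hW$ for all $m\ge0$, that is,
$\oint z^{m-N}Qy\,dz=0$ on $\cL_{A'}$. By (\ref{weak}) we have $\cL_B=B\ot\F$ for
$B=z^NH_+$ and $B=z^NQ^{-1}H_+$. By Lemma 1 the two conditions are therefore
equivalent to
\[
z^NH_+\subset A'\subset z^NQ^{-1}H_+ .
\]
The residues of $z^{-N}y$ at the $\kappa_j$ identify the quotient of the outer
spaces with $\C^M$. They map $A'$ to a subspace $A\subset\C^M$, and $\cL_{A'}$ to
$\cL_A$. Since $A'$ has index zero, $\dim A=N$. Modulo $z^NH_+$, the map $\pi_+$
becomes the $N\times M$ matrix $K=(\kappa_j^m)_{0\le m<N}$. Hence the solitons of
order $N$ correspond bijectively to the points of
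\begin{equation}\label{mod}
\M_\theta(N,M)=\{A\in\Gr(N,M):\ K:\cL_A\to\C^N\ot\F\mbox{ is bijective}\},
\end{equation}
where $\Gr(N,M)$ is the complex Grassmannian. This is the precise sense in which
the Wronski matrix must be invertible. Let $P_A$ be the orthogonal projection
onto $\cL_A$.

\head{Lemma 2} {\it (a) $P_A$ is strongly continuous in $(\theta,A)$.

\noindent(b) $V(u)^*P_AV(u)=P_{gA}$ with $g={\rm diag}(e^{v(u)\cdot k_j})$, and
$\|P_{gA}-P_A\|\le\max_\pm\|g^{\pm1}-1\|$.

\noindent(c) If $A\in\M_\theta(N,M)$, then every limit of subspaces $gA$, with
$g$ positive diagonal, lies in $\M_\theta(N,M)$.}

\vspace{2mm}\noindent{\it Proof.}
Let $(\theta_\nu,A_\nu)\to(\theta,A)$. Each generator $S_uh$ of $\cL_A$ is a limit
of generators of the $\cL_{A_\nu}$. By Lemma 1 the same holds for the orthogonal
complements, which proves (a). Invariance gives $V(u)^*\cL_A=g\cL_A=\cL_{gA}$.
Then (b) follows from the identity
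$\|P-P'\|=\max(\|(1-P')P\|,\|(1-P)P'\|)$ for orthogonal projections.

Let $P'$ be the projection onto $(\ker K)^\perp\ot\F$. By the same identity,
(\ref{mod}) is equivalent to $\|P_A-P'\|<1$. By affine independence, every
positive diagonal $g$ occurs in (b) up to a scalar. So $\|P_{gA}-P'\|$ does not
depend on $g$, and by (a) it cannot increase in a limit. \hfill$\Box$

\subsection{Solitons of order one}

Let $N=1$ and $A=\C a$, so that $Ky=\sum_jy_j$. Formally $\hw_1=-(\pa_1f)f^{-1}$
with $f=\sum_ja_je^{\hxi_j}$, which is the Cole--Hopf solution of the NC Burgers
hierarchy \cite{ham,mar}. We show that $A\in\M_\theta(1,M)$ if and only if the
non-zero $a_j$ have arguments $\beta_j\in\R$ such that
\begin{equation}\label{cond}
|\gamma_{jl}|<\pi\quad\mbox{for all }j,l,\qquad
\gamma_{jl}:=\beta_l-\beta_j+\tfrac12\Theta_{jl}.
\end{equation}
We may discard the indices with $a_j=0$. From now on we use only that the $k_j$
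are real and affinely independent.

\head{A lower bound} Assume (\ref{cond}). Let $\Delta\subset\R^M$ be the simplex
of probability vectors, with vertices $\epsilon_j$. For $s\in[0,1]$ and
$r\in\Delta$, let $\cL^{s,r}$ be the space $\cL_A$ with $\theta$ replaced by
$s\theta$ and $a_j$ by $r_je^{is\beta_j}$. We claim that there is $c>0$,
independent of $(s,r)$, such that
\begin{equation}\label{low}
\|Ky\|\ge c\|y\|\qquad(y\in\cL^{s,r}).
\end{equation}
By Lemma 2(a) and density, it suffices to take all $r_j>0$ and
$y_j=\psi(\epsilon_j)$, where $\psi\in\G$ and
\[
\psi(\sigma)=\exp\Big(\sum_j\sigma_j(\hxi_j+\log r_j+is\beta_j)\Big)\psi
\qquad(\sigma\in\Delta).
\]
Write $\gamma(\sigma,\sigma')=\sum\sigma_j\gamma_{jl}\sigma'_l$. By (\ref{bch}),
\begin{equation}\label{gram}
\lan\psi(\sigma),\psi(\sigma')\ran
=e^{is\gamma(\sigma,\sigma')}\,\big\|\psi\big(\tfrac{\sigma+\sigma'}2\big)\big\|^2 .
\end{equation}
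By the Schwarz inequality, the continuous function $\|\psi(\sigma)\|$ is
log-convex.

If (\ref{low}) fails, there is a sequence of data $(s,r,\psi)$ with
$\max_j\|\psi(\epsilon_j)\|=1$ and $\sum_j\psi(\epsilon_j)\to0$. Along a free
ultrafilter, $s$ tends to some $s_0$, and $\|\psi(\sigma)\|$ tends to a
log-convex function $n:\Delta\to[0,1]$ which equals $1$ at some vertex. By
(\ref{gram}),
\begin{equation}\label{zero}
\sum_je^{is_0\gamma(\sigma,\epsilon_j)}\,
n\big(\tfrac{\sigma+\epsilon_j}2\big)^2=0\qquad(\sigma\in\Delta).
\end{equation}
Among the points where $n>0$, choose $\sigma^0$ with maximal support $J$. If
$\sigma$ is supported in $J$, then $\sigma^0=\lambda\sigma+(1-\lambda)\sigma'$
for some $\lambda\in(0,1)$ and $\sigma'\in\Delta$. Hence
$n(\sigma)^\lambda\ge n(\sigma^0)>0$. So, whenever $\sigma$ has support exactly
$J$, the non-zero terms of (\ref{zero}) are exactly those with $j\in J$.

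The matrix $(\gamma_{jl})_{j,l\in J}$ is antisymmetric, so it defines a zero-sum
game of value zero. By the minimax theorem \cite{neu1}, there is a $\sigma$
supported in $J$ with $\gamma(\sigma,\epsilon_j)\ge0$ for all $j\in J$. By
(\ref{cond}) these numbers are less than $\pi$. After a small perturbation,
$\sigma$ has support exactly $J$ and the numbers still lie in an interval of
length less than $\pi$. All non-zero terms of (\ref{zero}) then lie in one open
half plane. This contradiction proves (\ref{low}).

\head{Surjectivity} Let $P$ be the orthogonal projection onto $\cL^{s,r}$. By
(\ref{low}), the orthogonal projection onto the complement of the closed space
$K\cL^{s,r}$ is
\[
b_{s,r}=1-KP\,(PK^*KP+1-P)^{-1}PK^*,
\]
and the inverse is uniformly bounded. By Lemma 2, $b_{s,r}$ is strongly
continuous, and $V(u)^*b_{s,r}V(u)=b_{s,r'}$ for some $r'\in\Delta$. Moreover
there is $\delta>0$, independent of $(s,r)$, such that
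$\|V(u)^*b_{s,r}V(u)-b_{s,r}\|\le\frac12$ for $|u|\le\delta$. The function
\[
\lambda(s)=\max_{r\in\Delta}\lan\Omega,b_{s,r}\Omega\ran
\]
is continuous. We use Berezin's identity \cite{ber}, valid for any bounded $b$:
\begin{equation}\label{ber}
\int e^{-|u|^2/2}\,V(u)^*bV(u)\frac{du}{(2\pi)^d}
=\int\lan\Omega_u,b\Omega_u\ran\,|\Omega_u\ran\lan\Omega_u|\frac{du}{(2\pi)^d}.
\end{equation}
(Both sides are weak-$*$ continuous in $b$ and send $V(w)$ to
$e^{-|w|^2/2}V(w)$.) For $b=b_{s,r}$ the right side is at most $\lambda(s)$. If
$b_{s,r}\ne0$, the expectation of the left side in a unit vector of
$\Ran b_{s,r}$ is at least
\[
c'=\frac12\int_{|u|\le\delta}e^{-|u|^2/2}\frac{du}{(2\pi)^d}>0 .
\]
So for each $s$, either $\lambda(s)=0$ and all $b_{s,r}$ vanish, or
$\lambda(s)\ge c'$.

At $s=0$ the $\hxi_j$ are ordinary functions $\xi_j$. For $\phi\in\F$, the vector
$y_j=r_je^{\xi_j}\phi/\sum_lr_le^{\xi_l}$ lies in $\cL^{0,r}$ by (\ref{weak}), and
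$Ky=\phi$. Hence $\lambda(0)=0$, and by continuity $\lambda(1)=0$. Thus
(\ref{cond}) is sufficient.

\head{Necessity} Let $A\in\M_\theta(1,M)$. By Lemma 2(c), the same holds after
any proper subset of the $a_j$ is set to zero. Let $\gamma_{jl}\in(-\pi,\pi]$
now denote the principal argument of $(a_l/a_j)e^{i\Theta_{jl}/2}$, and put
$X_j=\hxi_j-\hxi_1+\log|a_j/a_1|$. Keep only the indices $1,2$ or $1,2,3$. By
(\ref{bch}), on $\G$ we have
\[
f=F\,a_1e^{\hxi_1},\qquad F=1+\sum_{j>1}e^{X_j+i\gamma_{1j}} .
\]
Since $K$ is onto, $F\G$ is dense. If $\phi$ is in the common domain of the
self-adjoint operators $e^{X_j}$, then $(e^{X_j+i\gamma_{1j}}\phi)_j\in\cL_A$ by
(\ref{weak}). So $F$ is bounded below on this domain.

The spectrum of $X_2$ is $\R$, since conjugation by $V(u)$ shifts $X_2$ by
arbitrary constants. The case of two indices therefore gives $\gamma_{12}\ne\pi$.
Likewise $|\gamma_{jl}|<\pi$ for all $j,l$, and $\gamma_{lj}=-\gamma_{jl}$.

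For three indices put $\hbar=\hbar_{123}$, so that $[X_2,X_3]=i\hbar$. By
definition,
\[
\gamma_{12}+\gamma_{23}+\gamma_{31}=\hbar/2+2\pi\nu,\qquad \nu\in\Z .
\]
We show that $\nu=0$. If $\hbar=0$, the joint spectrum of $X_2,X_3$ is $\R^2$, by
the same shifts. If also $\nu\ne0$, the origin is interior to the triangle with
vertices $1,e^{i\gamma_{12}},e^{i\gamma_{13}}$. Then $F$ vanishes at a point of
the joint spectrum and is not bounded below.

If $\hbar\ne0$, we may assume $\hbar>0$ after exchanging $2$ and $3$. By the
Stone--von Neumann theorem, $X_2=x$ and $X_3=-i\hbar\,d/dx$ on a space of
vector-valued $L^2$ functions on $\R$, and
\[
F\phi(x)=(1+e^{x+i\gamma_{12}})\phi(x)+e^{i\gamma_{13}}\phi(x-i\hbar).
\]
Let $\Phi(w)=\Phi_{\sf b}(w/2\pi{\sf b})$, $\hbar=2\pi{\sf b}^2$, be Faddeev's
quantum dilogarithm. We need the following properties \cite{fad,kas}. It is
holomorphic and non-zero for $|{\rm Im}\,w|<\pi+\hbar/2$, and
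\[
\Phi(w-i\hbar/2)=(1+e^w)\Phi(w+i\hbar/2).
\]
Uniformly in closed substrips, $|\Phi(w)|\asymp1$ for ${\rm Re}\,w\le0$ and
$|\Phi(w)|\asymp|e^{iw^2/2\hbar}|$ for ${\rm Re}\,w\ge0$.

For $\mu=\gamma_{13}\pm\pi$, the function
$\phi_\mu(x)=e^{\mu x/\hbar}\Phi(x+i\gamma_{12}+i\hbar/2)$ solves the difference
equation $F\phi_\mu=0$. It is holomorphic and non-zero near the strip
$-\hbar\le{\rm Im}\,x\le0$. For real $x$ and $0\le\eta\le\hbar$,
\begin{equation}\label{asy}
|\phi_\mu(x-i\eta)|\asymp
\begin{cases}e^{\mu x/\hbar}&(x\le0),\\
e^{(\mu-\gamma_{12}-\hbar/2+\eta)x/\hbar}&(x\ge0).\end{cases}
\end{equation}
Suppose $\nu\ge1$. Since $\gamma_{23}<\pi$, the choice $\mu=\gamma_{13}+\pi$ gives
$0<\mu<\gamma_{12}-\hbar/2$. By (\ref{asy}), $\phi_\mu$ decays exponentially in
the strip and $e^x\phi_\mu\in L^2(\R)$. So $F$ has a kernel in the common domain.

Suppose $\nu\le-1$. The choice $\mu=\gamma_{13}-\pi$ gives
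$\gamma_{12}-\hbar/2<\mu<0$, so $1/\phi_\mu(x-i\hbar)\in L^2(\R)$. Any $\phi\in\G$
is entire in $x$, and $\|e^{\alpha x}\phi(x-i\eta)\|_{L^2}$ is locally bounded in
$(\alpha,\eta)\in\R^2$. Cauchy's theorem gives
\[
\int_\R\frac{F\phi(x)}{\phi_\mu(x-i\hbar)}\,dx
=e^{i\gamma_{13}}\int_\R\Big(\frac{\phi}{\phi_\mu}(x-i\hbar)
-\frac{\phi}{\phi_\mu}(x)\Big)dx=0,
\]
so $F\G$ is not dense. Both cases are excluded. Hence every triple satisfies
\begin{equation}\label{sum}
\gamma_{jl}+\gamma_{lm}+\gamma_{mj}=\tfrac12\hbar_{jlm}.
\end{equation}
The arguments $\beta_j=\arg a_1+\gamma_{1j}-\Theta_{1j}/2$ then satisfy
(\ref{cond}). For $M=3$, this formula also shows that any three numbers in
$(-\pi,\pi)$ which obey (\ref{sum}) come from some $a$. We obtain the following.

\head{Theorem 2} {\it For every real $\theta$, the line $\C a$ lies in
$\M_\theta(1,M)$ if and only if the non-zero $a_j$ have arguments $\beta_j\in\R$
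with $|\beta_l-\beta_j+\Theta_{jl}/2|<\pi$ for all $j,l$. In particular,
$\M_\theta(1,3)$ contains a point with $a_1a_2a_3\ne0$ if and only if
$|\hbar_{123}|<6\pi$.}

\head{Remark 2} The case $M=3$ is the resonant Y-shaped soliton of Miles
\cite{mil}. Its legs are the two-term solutions, such as
$-\hw_1=(\kappa_1+\kappa_2e^{X_2+i\gamma_{12}})/(1+e^{X_2+i\gamma_{12}})$. Martina
and Pashaev \cite{mar} derived from their series a relation among the positions
of the three legs. It gives (\ref{sum}) only modulo $2\pi$, because the positions
are logarithms. Boundedness forces (\ref{sum}) for the principal values, and
this produces the threshold. It also shows that the three legs can all be real
only if $\hbar_{123}=0$.

\head{Remark 3} For $\theta=0$, (\ref{cond}) says that the $a_j$ lie in an open
half plane. This is the known description of the complement of the closed
coamoeba of a hyperplane \cite{for}. The use of $\Phi$ for three-term operators
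is standard \cite{kas,wor}, and it is known that $e^{X_2}+e^{X_3}$ is not
essentially self-adjoint for $|\hbar|>2\pi$ (see \cite{dec}, Remark 1.15). The
minimax argument needs no explicit inverse and so applies to any number of terms.

\subsection{Absence of resonance}

Let $A\in\M_\theta(N,M)$. There is a finest partition of $\{1,\dots,M\}$ into
{\it blocks} $J$ such that $A=\bigoplus_J(A\cap\C^J)$. The blocks are the
connected components of the matroid of the coordinate functions on $A$. We call
$A$ {\it resonant} if some block has at least three elements. A non-resonant $A$
corresponds to a Wronskian of functions $e^{\hxi_j}+ae^{\hxi_l}$ and
$e^{\hxi_j}$ with no index repeated. These are the usual multi-solitons
\cite{egr,ham}.

Suppose that $1,2,3$ lie in one block. Scaling another coordinate to $0$ or to
$\infty$ splits it off from $A$, and on the remaining indices it performs the
deletion or the contraction of the matroid. By Tutte's theorem \cite{tut}, for
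any element of a connected matroid, at least one of these two operations
preserves connectedness. Repeated use of Lemma 2(c) therefore gives a point
\[
A_0\oplus\C^I\in\M_\theta(N,M),\qquad I\subset\{4,\dots,M\},
\]
where $A_0\subset\C^3$ has a single block. Either $A_0$ or $A_0^\perp$ is then
spanned by one vector with no zero entry.

The map $K$ induces $\bar K:\C^3\to\C^N/K\C^I$, and $\bar K$ is bijective on
$\cL_{A_0}$ in the sense of (\ref{mod}). All maximal minors of $\bar K$ are
non-zero, because those of $K$ are Vandermonde determinants.

If $\dim A_0=1$, then $\bar K=(c_1,c_2,c_3)$ with all $c_j\ne0$. So
${\rm diag}(c_j)A_0\in\M_\theta(1,3)$, and Theorem 2 gives $|\hbar_{123}|<6\pi$.

If $\dim A_0=2$, then $\ker\bar K=\C c$ with all $c_j\ne0$. The closed subspaces
$\cL_{A_0}$ and $c\ot\F$ are complementary, and hence so are their orthogonal
complements. Thus $y\mapsto\sum\bar c_jy_j$ maps $\cL_{A_0}^\perp$ bijectively
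onto $\F$. By Lemma 1, this is the previous case for the line $A_0^\perp$ and the
vectors $-k_j$. These vectors have the same $\hbar_{123}$. We conclude as follows.

\head{Theorem 3} {\it If $A\in\M_\theta(N,M)$, then $|\hbar_{jlm}|<6\pi$ for any
three indices in one block of $A$. The constant cannot be lowered. If
$|\hbar_{jlm}|\ge6\pi$ for all distinct $j,l,m$, then every soliton is
non-resonant, and $\M_\theta(N,M)$ lies in a subvariety of $\Gr(N,M)$ of
dimension at most $\min(N,M-N)$.}
\vspace{3mm}

Sharpness is the last statement of Theorem 2. The dimension bound holds because
each block of size two carries one parameter and contributes one to both
$\dim A$ and $\dim A^\perp$.

\head{Remark 4} For comparison, $\M_0(N,M)$ has dimension $N(M-N)$. Indeed, for
increasing $\kappa_j$, Cramer's rule and the Cauchy--Binet formula show that it
contains every $A$ whose Pl\"ucker coordinates have positive real parts. On the
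Moyal plane $[\htt_1,\htt_2]=i\vartheta$, with the other times central,
\[
\hbar_{jlm}=\vartheta(\kappa_l-\kappa_j)(\kappa_m-\kappa_j)(\kappa_m-\kappa_l),
\]
so the dimension drops to at most $\min(N,M-N)$ for large $|\vartheta|$. For
$M=2N$ and $\kappa=(\pm p_1,\dots,\pm p_N)$ this bound is attained by the KdV
solitons, which depend only on the commuting odd times.

\head{Remark 5} For every $\theta\ne0$ and large $R$, the set of subspaces in
Theorem 1 neither contains nor is contained in the one for $\theta=0$. With
$\kappa_3=0$, the quantity $\hbar_{123}=\Theta_{12}$ is a non-constant polynomial
in $\kappa_1,\kappa_2$, so some regular Y-shaped solitons have no bounded NC
counterpart. On the other hand, $a=(1,-1)$ is singular for $\theta=0$ but gives a
bounded NC solution whenever $\Theta_{12}\notin4\pi\Z$. The identification in
\cite{sak} concerns formal series and is not contradicted.

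\head{Remark 6} The criteria of sections 3.2 and 3.3 also apply to the Casorati
matrices of the NC Toda hierarchy of \cite{sak}. One replaces $k_j$ by
$(\kappa_j^n,\kappa_j^{-n})_{1\le n\le d}$ with $\kappa_j\ne0$, and $\theta$ by
$\theta\oplus\tilde\theta$. We have not treated infinitely many noncommuting
times. For $2\le N\le M-2$ the criterion (\ref{mod}) is exact, but we have made
only a necessary condition explicit.

\end{document}
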